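\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Inn{\operatorname{Inn}}
\def\Stab{\operatorname{Stab}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Bg{\operatorname{Big}}
\def\BB{\mathbf{B}}
\def\PP{\mathbf{P}}
\def\MM{\mathcal{M}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}
\title[Nonpositive curvature and surface braid groups]{Nonpositive curvature and braid groups on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subgroup of the mapping class group which contains a surface braid group on at least two strands is hierarchically hyperbolic only if it has finite index. Thus, on a generic surface, $\Aut(\BB_n(\Sigma))$ is up to finite index the only hierarchically hyperbolic group between the inner and the full automorphism group.

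We also prove that on a generic surface $\BB_n(\Sigma)$ has no coarse median for $n\ge2$, and that for $n\ge3$ no product $\BB_n(\Sigma)\times\ZZ^k$ acts properly and coboundedly on an injective metric space. In particular these products are neither Helly nor Garside.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma=\Sigma_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and let $\mathbf z=\{z_1,\dots,z_n\}$ be a set of marked points on it. We write $\BB_n(\Sigma)$ and $\PP_n(\Sigma)$ for the full and pure braid groups, and $\MM^*_n(\Sigma)$ and $\MM^*(\Sigma)$ for the extended mapping class groups of $(\Sigma,\mathbf z)$ and $\Sigma$. When $\chi(\Sigma)<0$ they fit into the Birman exact sequence
\begin{equation}\label{eq:birman}
1\longrightarrow\BB_n(\Sigma)\longrightarrow\MM^*_n(\Sigma)\longrightarrow\MM^*(\Sigma)\longrightarrow1.
\end{equation}
Following An \cite{An}, we call $\Sigma$ {\em generic} if $\chi(\Sigma)<-1$.

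Surface braid groups share the algebraic rigidity of mapping class groups. This paper asks whether they also share their geometry. We consider three forms of nonpositive curvature for a finitely generated group:
\begin{enumerate}
\item being a {\em hierarchically hyperbolic group} (HHG) \cite{BHS};
\item having a {\em coarse median} \cite{Bo2}, always understood to be of finite rank;
\item being {\em injective}, that is, having a metrically proper, cobounded, isometric action on an injective metric space.
\end{enumerate}
The first property implies the other two \cite{BHS,HHP}. The second is a quasi-isometry invariant. The third holds for Helly groups \cite{CCGHO}, and hence for Garside groups \cite{HO}.

\subsection{Previous results}
Our starting point is the following theorem, which extends work of Irmak, Ivanov and McCarthy and of Kida and Yamagata on closed surfaces.

\begin{thm}\cite{An}\label{thm:An}
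If $\Sigma$ is generic and $n\ge2$, then conjugation gives isomorphisms
$\MM^*_n(\Sigma)\simeq\Aut(\BB_n(\Sigma))\simeq\Aut(\PP_n(\Sigma))$.
\end{thm}

Mapping class groups and their finite index subgroups are HHGs \cite{MM,BHS}. The braid groups of the plane and the annulus are Garside groups. Haettel and Huang \cite{HH} showed that many other groups become Garside after taking a product with $\ZZ$.

For $H\le\MM^*(\Sigma)$, let $\Gamma_{n,H}$ be its preimage in (\ref{eq:birman}). When $n=1$ and $\Sigma$ is closed, many such groups of infinite index are HHGs. This is so if $H$ is convex cocompact \cite{FMo,Ham}, a lattice Veech group \cite{DDLS}, a multicurve stabilizer \cite{Ru}, or parabolically geometrically finite with cyclic peripheral subgroups \cite{DDLRS}. Dowdall, Durham, Leininger, Russell and Sisto ask in \cite{DDLRS} which property of $H$ is equivalent to $\Gamma_{1,H}$ being an HHG.

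Much less is known for $n\ge2$, even for trivial $H$. Hagen and Sisto \cite{HS} obtain quasi-isometry invariants of surface braid groups from the hierarchy of the ambient mapping class group. If $\Sigma$ is closed, then $\BB_n(\Sigma)$ contains the fundamental group of the unit tangent bundle up to finite index, and so is not CAT(0). This obstructs none of (1)--(3), since $\MM_n^*(\Sigma)$ contains the same subgroup. To our knowledge, none of the three properties had been decided for braid groups on generic surfaces.

\subsection{Results}
Our main result answers the analog of the question of \cite{DDLRS} for every $n\ge2$.

\begin{thm}\label{thm:HHG}
Let $\chi(\Sigma)<0$ and $n\ge2$. Suppose that a subgroup $\Gamma\le\MM^*_n(\Sigma)$ contains a nonzero power of every element of $\PP_n(\Sigma)$. Then $\Gamma$ is an HHG if and only if it has finite index in $\MM^*_n(\Sigma)$.

In particular, $\Gamma_{n,H}$ is virtually an HHG if and only if $H$ has finite index in $\MM^*(\Sigma)$.
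\end{thm}

The hierarchy on $\Gamma$ is arbitrary: we assume no relation with subsurface projections. Theorem~\ref{thm:An} turns this into a statement about abstract groups.

\begin{cor}
Let $\Sigma$ be generic, $n\ge2$, and let $G$ be $\BB_n(\Sigma)$ or $\PP_n(\Sigma)$. A group $\Gamma$ with $\Inn(G)\le\Gamma\le\Aut(G)$ is an HHG if and only if it has finite index in $\Aut(G)$.
\end{cor}

For the braid groups themselves, the two weaker properties fail as well.

\begin{thm}\label{thm:median}
Let $\chi(\Sigma)<0$ and $n\ge2$. Then $\BB_n(\Sigma)$ has a coarse median if and only if $\Sigma=\Sigma_{0,3}$. In all other cases it is not quasi-isometric to any hierarchically hyperbolic space or finite dimensional CAT(0) cube complex.
\end{thm}

\begin{thm}\label{thm:injective}
Let $\Sigma$ be generic, $n\ge3$ and $k\ge0$. Then neither $\PP_n(\Sigma)\times\ZZ^k$ nor $\BB_n(\Sigma)\times\ZZ^k$ is injective. In particular, they are neither Helly nor Garside.
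\end{thm}

All three proofs begin with the free abelian group in which the $n$ points travel along parallel copies of one curve. It has rank $n$, but it has $n+1$ hyperplanes with non-abelian centralizer.

Section~2 describes these subgroups, and Section~3 studies flats in injective groups. Section~4 proves Theorem~\ref{thm:HHG}, using the description of abelian subgroups of HHGs in \cite{HRSS}. Section~5 deduces Theorem~\ref{thm:median} from the obstruction of Munro and Petyt \cite{MP}. Section~6 proves Theorem~\ref{thm:injective}, and Section~7 treats the surfaces with $\chi(\Sigma)\ge0$.

\begin{rmk}[what remains open]
These results close the routes to an automatic structure on $\BB_n(\Sigma)$ that go through cube complexes, hierarchies and, for $n\ge3$, Helly graphs or Garside structures. They do not decide whether the groups are automatic. Also, Theorem~\ref{thm:injective} says nothing about $n=2$ or about proper finite index subgroups.
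\end{rmk}

\section{Braid groups and mapping class groups}
Until Section~7 we assume $\chi(\Sigma)<0$ and $n\ge2$. Put $S=\Sigma\setminus\mathbf z$, so that $\MM^*_n(\Sigma)$ has finite index in $\MM^*(S)$. A {\em curve} is an isotopy class of essential, non-peripheral, simple closed curves. Two curves {\em cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. We refer to \cite{FM} for the standard facts below.

For a nonempty multicurve $C$ in $S$, let $T(C)$ be the free abelian group generated by the Dehn twists $T_a$, $a\in C$, and let
\[
\Lambda(C)=T(C)\cap\PP_n(\Sigma).
\]
A multitwist is a braid exactly when, for each curve of $\Sigma$, the exponents of the curves isotopic to it in $\Sigma$ have sum zero. The {\em support} of a multitwist is the set of curves with nonzero exponent. A mapping class commuting with a multitwist permutes its support. A curve crossing the support has an infinite orbit under the multitwist. Hence two multitwists with crossing supports have no commuting nonzero powers.

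Suppose that a component $Y$ of $S\setminus C$ is not a pair of pants and has a puncture $z\in\mathbf z$. Pushing $z$ inside $Y\cup\{z\}$ gives a finitely generated non-abelian free group
\[
F_{Y,z}\simeq\pi_1(Y\cup\{z\},z)
\]
in $\PP_n(\Sigma)$. It commutes with $T(C)$ and restricts isomorphically onto the point-pushing subgroup of $\MM^*(Y)$. It is generated by finitely many pushes along simple loops. These are multitwists, and their supports fill $Y$ because the point-pushing subgroup contains pseudo-Anosov classes.

\begin{lem}\label{lem:fill}
Let $\mathcal S$ be a finite set of multitwists whose supports do not cross $C$. Suppose that together these supports contain $C$ and fill every component of $S\setminus C$ other than pairs of pants. Then $T(C)$ has finite index in the centralizer of $\mathcal S$ in $\MM^*(S)$.
\end{lem}
\begin{proof}
A finite index subgroup of the centralizer fixes all curves in the supports and all components of $S\setminus C$. By the Alexander method its restriction to each component is finite. The common kernel of these restrictions is $T(C)$.
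\end{proof}

\begin{defn}
A {\em lane system} along a curve $c$ of $\Sigma$ is a multicurve $C=\{c_0,\dots,c_n\}$ in $S$, made of consecutive parallel copies of $c$, such that $z_i$ is the only marked point in the annulus between $c_{i-1}$ and $c_i$.
\end{defn}

For a lane system we write $T_i=T_{c_i}$. Then
\[
\Lambda(C)=\{T_0^{t_0}\cdots T_n^{t_n}\mid t_0+\dots+t_n=0\}\simeq\ZZ^n,
\]
and we regard $t_0,\dots,t_n$ as linear functions on this group. The element $x_i=T_{i-1}T_i^{-1}$ pushes $z_i$ once around its annulus.

\begin{lem}\label{lem:si}
For each $0\le i\le n$ there is a multitwist $s_i\in\PP_n(\Sigma)$, with exponents $\pm1$, whose support crosses $c_i$, crosses no other $c_j$, and contains no $c_j$.
\end{lem}
\begin{proof}
For $0<i<n$, take the twist about the boundary of a disc which lies between $c_{i-1}$ and $c_{i+1}$ and contains $z_i$ and $z_{i+1}$.

For $i=0$, let $Y$ be the component of $S\setminus(c_1\cup\dots\cup c_n)$ containing $c_0$. Then $Y\cup\{z_1\}$ is a copy of a component of $\Sigma\setminus c$. It contains a nontrivial simple loop at $z_1$ which is not parallel to $c$. Let $s_0$ be the push along this loop. Its support cuts off a pair of pants with puncture $z_1$, different from the one between $c_0$ and $c_1$. The boundaries of these two pairs of pants must cross, so the support crosses $c_0$. The case $i=n$ is symmetric.
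\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:injective}. Let $c$ be separating and $n\ge3$. Let $e$ bound a disc which lies between $c_0$ and $c_2$ and contains $z_1$ and $z_2$, and put
\[
C'=\{e,c_0,c_2,\dots,c_n\}.
\]
Let $E$ be one of the multicurves
\[
C,\quad C\setminus\{c_i\},\quad C\setminus\{c_i,c_j\}\ \ (|i-j|\ge2),\quad C',\quad C'\setminus\{c_j\}\ \ (j\ge2).
\]
Each deleted curve $c_i$ lies in its own component $Y$ of $S\setminus E$. We assign to it the point $z_l$ with $l=i$, except that $l=1$ for $c_0$, and $l=3$ when $c_2$ is deleted from $C'$. Then $Y\cup\{z_l\}$ is a pair of pants or a copy of a side of $c$, and $x_l\in F_{Y,z_l}$. Moreover $\Lambda(C)$, respectively $\Lambda(C')$, is the direct product of $\Lambda(E)$ and these cyclic groups $\langle x_l\rangle$.

\begin{lem}\label{lem:centralizer}
The centralizer of $\Lambda(E)$ in $\PP_n(\Sigma)$ contains $\Lambda(E)\times\prod F_{Y,z_l}$ with finite index, where there is one free factor for each deleted curve.
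\end{lem}
\begin{proof}
At least two of the $c_i$ belong to $E$, so some element of $\Lambda(E)$ has support $E$. Hence a finite index subgroup of the centralizer preserves every component of $S\setminus E$ and each of its ends.

An element $f$ of this subgroup is trivial on pairs of pants. Since $f$ is trivial in $\MM^*(\Sigma)$, its restriction to a side of $c$ is trivial once marked points are forgotten. So $f$ restricts to a push of $z_l$ on each $Y$ above, and trivially on all other components. After multiplying by elements of the groups $F_{Y,z_l}$, it lies in $T(E)\cap\PP_n(\Sigma)$. The product is direct because the factors commute and each $F_{Y,z_l}$ injects into $\MM^*(Y)$.
\end{proof}

\section{Injective groups}
\subsection{Centralizers}
A metric space is injective if and only if it is {\em hyperconvex}: closed balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ always have a common point. In this section $\Gamma$ acts properly and coboundedly on an injective space $X$ with basepoint $o$. We put
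\[
|h|=d(o,ho),\qquad\tau(h)=\lim_{m\to\infty}|h^m|/m.
\]

For an injective space $X'$, let $\Delta(X')$ be the set of functions with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. Lang \cite[\S3]{La} constructs a map $p:\Delta(X')\to X'$ which is $1$-Lipschitz for the supremum distance, commutes with isometries, and satisfies $d(p(f),x)\le f(x)$. The next lemma is a standard use of this map.

\begin{lem}\label{lem:injcent}
Let $\mathcal S\subset\Gamma$ be finite.
\begin{enumerate}
\item The centralizer of $\mathcal S$ acts properly and coboundedly on an injective subspace of $X$.
\item For each $m$, up to simultaneous conjugation there are only finitely many $m$-tuples of commuting elements, each conjugate into $\mathcal S$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X(\mathcal S,r)=\{x\mid d(x,sx)\le r\text{ for all }s\in\mathcal S\}$. We claim that this set is hyperconvex when it is nonempty. Given points $x_i$ in it and radii as above, the function $f=\inf_i(r_i+d(x_i,\cdot))$ lies in $\Delta(X)$. Each $s\in\mathcal S$ moves $f$ by at most $r$. So $p(f)$ lies in $X(\mathcal S,r)$ and in all the balls.

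(1) Take $r$ large, and let $R$ be such that $\Gamma o$ is $R$-dense. If $ho$ is within $R$ of $X(\mathcal S,r)$, then $|h^{-1}sh|\le r+2R$ for all $s\in\mathcal S$. By properness, such $h$ lie in finitely many cosets of the centralizer.

(2) Let $r=\max_{s\in\mathcal S}|s|$, and let $(h_1,\dots,h_m)$ be such a tuple. Suppose that $X'=X(\{h_1,\dots,h_j\},r)$ is nonempty. It is invariant under $h_{j+1}$, and $x\mapsto p(d(x,\cdot)|_{X'})$ is a $1$-Lipschitz map $X\to X'$ commuting with $h_{j+1}$. As $h_{j+1}$ moves some point of $X$ by at most $r$, it does so in $X'$. By induction some point is moved at most $r$ by every $h_j$. Hence the tuple is conjugate into the finite set $\{h\mid |h|\le r+2R\}$.
\end{proof}

\subsection{Flats and walls}
The coordinates $v_1,\dots,v_r$ of $\ell^r_\infty$ are determined by the norm up to sign and order. We call the functions $\pm v_i$ {\em short roots}, and the functions $\pm v_i\pm v_j$ with $i\ne j$ {\em long roots}. Orthogonality refers to the inner product in which the $v_i$ are orthonormal.

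Part (1) below is the argument of Hoda \cite{Ho}. Parts (2) and (3) are related to the results of Miesch and Pav\'on \cite{MiP} on gluing hyperconvex spaces.

\begin{prop}\label{prop:walls}
Suppose that the centralizer of a finite subset of $\Gamma$ contains $W\times F_1\times\dots\times F_s$ with finite index, where $W$ is free abelian of finite rank and the $F_j$ are non-abelian free groups of finite rank. Choose nontrivial $f_j\in F_j$, and put
\[
W_\RR=W\otimes\RR,\qquad V=(W\times\langle f_1\rangle\times\dots\times\langle f_s\rangle)\otimes\RR.
\]
Then $\tau$ extends to a norm on $V$, and the following hold.
\begin{enumerate}
\item If $s=0$, then $V\simeq\ell^r_\infty$.
\item If $s=1$ and $V\simeq\ell^r_\infty$, then $W_\RR$ is the kernel of a root.
\item Let $s=1$, and let $V'$ be defined by an element of $F_1$ not commuting with $f_1$. Suppose that $V\simeq\ell^r_\infty\simeq V'$ and that $W_\RR=\{v_1=v_2\}$ in $V$. Then, up to signs, two coordinates $u_1,u_2$ of $V'$ restrict to $v_1$ on $W_\RR$.
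\item Let $s=2$ and $V\simeq\ell^r_\infty$. If $W_\RR\oplus\RR f_2$ and $W_\RR\oplus\RR f_1$ are the kernels of roots $\alpha$ and $\beta$, then $\alpha$ and $\beta$ are orthogonal.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be an asymptotic cone, with fixed basepoint, of the space in Lemma~\ref{lem:injcent}~(1). It is complete and geodesic, and it is hyperconvex for finite families of balls. It is bi-Lipschitz to $W_\RR\times\mathcal T_1\times\dots\times\mathcal T_s$, where the real tree $\mathcal T_j$ is the cone of $F_j$, with basepoint $o_j$. The cone of the subgroup $W\times\prod\langle f_j\rangle$ is an isometric copy of $(V,\tau)$ in $Y$. In particular $\tau$ is a norm.

Let $Y_j\subset Y$ be the set of points whose $\mathcal T_j$-coordinate is $o_j$. The group $F_j$ acts isometrically on $Y$ through the factor $\mathcal T_j$, and fixes $Y_j$ pointwise. Taking ultralimits in $F_j\cup\partial F_j$ gives a locally constant equivariant map $Y\setminus Y_j\to\partial F_j$, which we call the {\em direction}. Every path between points of different directions meets $Y_j$.

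Choose $\sigma_j\in F_j$ not commuting with $f_j$. Let $q\in V\setminus Y_j$ and $\rho=d(q,Y_j)$. Then $q$ and $\sigma_jq$ have different directions, and $d(q,\sigma_jq)\le2\rho$. A point outside $Y_j$ is separated by $Y_j$ from one of these two points, and so is farther than $\rho$ from it. Therefore
\begin{equation}\label{eq:N}
N_j(q):=B(q,\rho)\cap B(\sigma_jq,\rho)=B(q,\rho)\cap Y_j\ne\emptyset.
\end{equation}
This set is closed and, by hyperconvexity, contains a midpoint of any two of its points. So it is connected.

(1) Here $Y=V$, which is hyperconvex because its balls are compact. By Nachbin's theorem \cite{Na} it is $\ell_\infty^r$.

(2) Here $Y_1=W_\RR$. After changing signs, $W_\RR$ is the kernel of $\sum_{i\in I}a_iv_i$ with all $a_i>0$. Let $q$ be the indicator vector of $I$. Then $\rho=1$, and the points of $N_1(q)$ vanish on $I$.

Let $w\ne0$ be a vector of $W_\RR$ supported on $I$. The ball $B(w,\|w-q\|-1)$ meets both balls in (\ref{eq:N}), so it meets $N_1(q)$. Thus $\|w\|+1\le\|w-q\|$, which forces $\min_iw_i=-\|w\|$. Applying this to $-w$ too, we get $\max_iw_i=-\min_iw_i$. Vectors with two nonzero entries now show that all $a_i$ are equal, and the vector $(2,-1,-1)$ shows that $|I|\le2$.

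(3) We omit trailing zero coordinates. Let $\zeta=(1,1)\in W_\RR$, and let $p_+=(2,0)$ and $p_-=(0,-2)$ in $V$. By (2), $W_\RR$ is the kernel of a root in $V'$. If the assertion fails, this root is either short, or long and involves only coordinates that vanish on $\zeta$. In both cases there is $q\in V'$ with
\[
d(q,W_\RR)=\|q\pm\zeta\|=1.
\]
Since $d(p_\pm,\pm\zeta)=1$, the unit balls about $p_+$, $p_-$ and $q$ meet pairwise, so they have a common point. All three centers are at distance $1$ from $W_\RR$, and the direction of $q$ differs from that of $p_+$. Hence the common point lies in $W_\RR$. Its first two coordinates in $V$ are equal to a number $t$ with $|t-2|\le1$ and $|t+2|\le1$, which is impossible.

(4) We first show that
\begin{equation}\label{eq:gate}
d(q,Y_2)=d(q,W_\RR)\quad\text{for }q\in\ker\alpha=V\cap Y_1.
\end{equation}
We may assume $q\notin W_\RR$. The set $N_2(q)$ is connected and $F_1$-invariant. If it missed $Y_1$, its direction would be a fixed point of $F_1$ in $\partial F_1$. So it meets $Y_1\cap Y_2=W_\RR$, which proves (\ref{eq:gate}). The symmetric statement holds on $\ker\beta$.

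Suppose that the roots are not orthogonal. Up to symmetry there are two cases. If $\alpha=v_1$ and $\beta=v_1-v_2$, then $q=(0,-2)$ is at distance $1$ from $\ker\beta$ and $2$ from $W_\RR$, contradicting (\ref{eq:gate}).

If $\alpha=v_1-v_2$ and $\beta=v_2-v_3$, take $q=(0,0,-1)\in\ker\alpha$ and $q'=(1,0,0)\in\ker\beta$. By (\ref{eq:gate}), $d(q,Y_2)=d(q',Y_1)=1/2$. The four points $q,\sigma_2q,q',\sigma_1q'$ are pairwise at distance at most $1$, so $N_2(q)$ meets $N_1(q')$. A common point lies in $W_\RR$, so it begins with $(t,t,t)$. It is within $1/2$ of $q$ only if $t=-1/2$, and within $1/2$ of $q'$ only if $t=1/2$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:HHG}}
\subsection{Outline of the proof}
Finite index subgroups of $\MM_n^*(\Sigma)$ are HHGs, so only one implication needs proof. It follows from two propositions.

\begin{prop}\label{prop:twists}
If an HHG $\Gamma\le\MM^*(S)$ contains a nonzero power of every element of $\PP_n(\Sigma)$, then it contains a nonzero power of every Dehn twist of $S$.
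\end{prop}

\begin{prop}\label{prop:index}
If an HHG $\Gamma\le\MM^*(S)$ contains a nonzero power of every Dehn twist of $S$, then it has finite index.
\end{prop}

For the first, we show that a point push must have unbounded orbits in at least two domains of the hierarchy. This forces its two Dehn twists to appear separately in $\Gamma$. For the second, we embed the set of curves equivariantly in the set of domains, on which $\Gamma$ has finitely many orbits.

\subsection{Domains of abelian subgroups}
We recall what we need from \cite{BHS}. An HHG $\Gamma$ acts with finitely many orbits on a set of {\em domains}, which carries an orthogonality relation. Each domain $U$ has a hyperbolic space $\mathcal CU$ and a projection $\pi_U:\Gamma\to\mathcal CU$. The projections are uniformly coarsely Lipschitz. The distances $d_U$ between projections satisfy $d_{hU}(hp,hq)=d_U(p,q)$. By the uniqueness axiom, a bound on $\sup_Ud_U(p,q)$ bounds the word distance from $p$ to $q$.

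Each domain $U$ also has a {\em product region} $P_U\subset\Gamma$, which is invariant under $\Stab(U)$ and is quasi-isometric to a product of two geodesic spaces. Both factors are unbounded if $\pi_U$ and $\pi_{U'}$ are unbounded for some $U'$ orthogonal to $U$.

For a subgroup $A$, let $\Bg(A)$ be the set of domains $U$ with $\pi_U(A)$ unbounded, and write $\Bg(h)=\Bg(\langle h\rangle)$. This set is equivariant under conjugation and is unchanged by passing to nonzero powers.

\begin{thm}\cite[\S2]{HRSS}\label{thm:HRSS}
Let $A$ be a subgroup of an HHG which is virtually $\ZZ^r$, with $r\ge1$. Then $\Bg(A)$ consists of $l\ge r$ pairwise orthogonal domains, and $\pi_U(A)$ is a quasi-line for each of them. The other projections of $A$ are uniformly bounded. The hull of $A$ is quasi-isometric to $\ZZ^l$.
\end{thm}

Here the {\em hull} is the set of $p\in\Gamma$ such that $\pi_U(p)$ is within a fixed large distance of $\pi_U(A)$ for every $U$. See \cite{AH} for more recent work on such quasiflats.

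\begin{lem}\label{lem:conjugates}
Let $h\in\Gamma$ have infinite order, and let $F\subset\Gamma$ satisfy $\sup_{p\in F,\,U}d_U(p,\langle h\rangle)<\infty$. If $s$ commutes with $h$ and fixes each domain in $\Bg(h)$, then $\{p^{-1}sp\mid p\in F\}$ is finite.
\end{lem}
\begin{proof}
By the uniqueness axiom it suffices to bound $d_U(p,sp)$ uniformly. If $U\notin\Bg(h)$, then $s^{-1}U\notin\Bg(h)$, and each term on the right of
\[
d_U(p,sp)\le d_U(p,1)+d_U(1,s)+d_{s^{-1}U}(1,p)
\]
is uniformly bounded by Theorem~\ref{thm:HRSS}. If $U\in\Bg(h)$, choose $m$ with $d_U(p,h^m)$ bounded. Then $d_U(sp,sh^m)$ is bounded because $sU=U$. Finally, the word distance from $h^m$ to $sh^m=h^ms$ does not depend on $m$.
\end{proof}

An element commuting with $h$ permutes the finite set $\Bg(h)$, so the lemma always applies to a power of it.

\begin{cor}\label{cor:single}
Let $x\in\Gamma$ have infinite order.
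\begin{enumerate}
\item Let $\mathcal S\subset\Gamma$ be a finite set commuting with $x$. If the centralizer of $\{s^m\mid s\in\mathcal S\}$ in $\Gamma$ is virtually cyclic for every $m\ge1$, then $|\Bg(x)|=1$.
\item Suppose that $\Bg(x)=\{U\}$, that $h$ commutes with $x$, and that $U\in\Bg(h)$. If $s$ commutes with $h$, then some nonzero powers of $s$ and $x$ commute.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Lemma~\ref{lem:conjugates} with $h=x$ and $F$ the hull of $\langle x\rangle$. For a suitable $m$, the hull lies in finitely many right cosets of the given centralizer. Hence it is at finite Hausdorff distance from $\langle x\rangle$, and so $l=1$.

(2) The quasi-lines $\pi_U(\langle x\rangle)$ and $\pi_U(\langle h\rangle)$ lie in the quasi-line $\pi_U(\langle x,h\rangle)$, so they are at finite Hausdorff distance. The other projections of $\langle x\rangle$ are uniformly bounded. Thus Lemma~\ref{lem:conjugates} applies to $F=\langle x\rangle$ and a power of $s$.
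\end{proof}

\subsection{Dehn twists}
Call a curve of $S$ {\em good} if a nonzero power of its twist lies in $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:twists}]
Since $\PP_2(\Sigma\setminus\{z_3,\dots,z_n\})\le\PP_n(\Sigma)$, we may regard $z_3,\dots,z_n$ as punctures and assume $n=2$. A curve of $S$ which becomes trivial or peripheral in $\Sigma$ is good, because its twist is a pure braid.

Let $\{c_0,c_1,c_2\}$ be any lane system. Choose $m\ge1$ so that
\[
x=T_0^mT_1^{-m},\qquad y=T_1^mT_2^{-m}
\]
lie in $\Gamma$, as do $s_0^m$ and $s_1^m$ from Lemma~\ref{lem:si}. We claim that $|\Bg(x)|\ge2$.

Suppose that $\Bg(x)=\{U\}$. The commuting elements $y$ and $xy$ fix $U$, and $x=(xy)y^{-1}$. So $U$ belongs to $\Bg(y)$ or to $\Bg(xy)$. Now $s_0$ commutes with $y$, and $s_1$ commutes with $xy=T_0^mT_2^{-m}$. By Corollary~\ref{cor:single}~(2), a nonzero power of $x$ commutes with a nonzero power of $s_0$ or of $s_1$. This is impossible, since both have supports crossing the support $\{c_0,c_1\}$ of $x$. The claim follows.

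One component of $S\setminus(c_0\cup c_1)$ is the pair of pants with puncture $z_1$. Another has the puncture $z_2$, and is filled by the supports of finitely many pushes of $z_2$. If $c$ is separating, there is a third component $Y_0$, which is a side of $c$. Assume that
\begin{equation}\label{eq:side}
\text{$c$ is nonseparating, or every curve of $Y_0$ is good.}
\end{equation}
Then $\Gamma$ contains a set $\mathcal S\ni x$ to which Lemma~\ref{lem:fill} applies for the multicurve $\{c_0,c_1\}$. The same is true after taking powers of its elements. If $\Gamma\cap\langle T_0,T_1\rangle$ were cyclic, Corollary~\ref{cor:single}~(1) would contradict the claim. So this intersection has rank two. Thus $c_0$ and $c_1$ are good, and so is $c_2$ because $y\in\Gamma$.

Up to exchanging $z_1$ and $z_2$, every curve of $S$ that remains a curve of $\Sigma$ belongs to a lane system. In the separating case we may choose which side is $Y_0$. Hence all curves that are nonseparating in $\Sigma$ are good. For separating curves we use induction on the smaller value of $|\chi|$ over the two sides in $\Sigma$, and take $Y_0$ to be that side. A curve of $Y_0$ is either nonseparating in $\Sigma$ or cuts off a side with smaller $|\chi|$. So (\ref{eq:side}) holds, which completes the induction.
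\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
For a curve $a$, let $\theta_a$ be the least positive power of $T_a$ in $\Gamma$. By Lemma~\ref{lem:fill} and Corollary~\ref{cor:single}~(1), $\Bg(\theta_a)$ consists of a single domain $U_a$. The map $a\mapsto U_a$ is $\Gamma$-equivariant. We claim that it is injective.

Suppose that $U_a=U_b=U$ with $a\ne b$. Then $\Stab(U)$ contains $\theta_d$ whenever $d$ does not cross $a$, and whenever $d$ does not cross $b$. Every curve other than $a$ crosses some $d$ of the first kind, and $a$ crosses some $d$ of the second kind. So $\Stab(U)$ has no finite orbit of curves. By Ivanov's theorem \cite{Iv} it contains a pseudo-Anosov class $f$. The action of $\Gamma$ on the curve graph is acylindrical \cite{Bo1} and $f$ is loxodromic. Hence $\langle f\rangle$ is a Morse quasi-geodesic for the word metric of $\Gamma$ \cite{Si}.

On the other hand, there is a curve $d\ne a$ disjoint from $a$. Theorem~\ref{thm:HRSS} applied to $\langle\theta_a,\theta_d\rangle\simeq\ZZ^2$ gives an unbounded domain orthogonal to $U$. So $P_U$ is quasi-isometric to a product of two unbounded geodesic spaces, and $\langle f\rangle$ lies in a bounded neighborhood of it. Such a product contains no Morse quasi-geodesic line. This proves the claim.

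It follows that $\Gamma$ has finitely many orbits of curves, so the elements $\theta_a$ lie in finitely many conjugacy classes of $\Gamma$. An HHG is injective \cite{HHP}. Applying Lemma~\ref{lem:injcent}~(2) to the tuples $(\theta_a)_{a\in P}$, we see that $\Gamma$ has finitely many orbits of pants decompositions $P$.

Fix one such $P$. There are then finitely many $f_i\in\MM^*(S)$ with
\[
\MM^*(S)=\bigcup_i\Gamma\,\Stab(f_iP)\,f_i,
\]
where the stabilizers are taken in $\MM^*(S)$. Each $\Stab(f_iP)$ contains $T(f_iP)$, and hence $\Gamma\cap T(f_iP)$, with finite index. Therefore $\Gamma$ has finite index.
\end{proof}

\section{Proof of Theorem~\ref{thm:median}}
An $n$-dimensional {\em richly branching flat} is built from $\RR^n$ as follows. Choose $n+1$ pairwise non-parallel hyperplanes and a coarsely dense family of translates of each. Then glue a half-space $\RR^{n-1}\times[0,\infty)$ along every translate.

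\begin{thm}\cite{MP}\label{thm:MP}
Let $n\ge2$. Suppose that a finitely generated group contains a quasi-isometrically embedded $n$-dimensional richly branching flat, but no quasi-isometrically embedded $\RR^{n+1}$. Then it has no coarse median.
\end{thm}

We check both hypotheses for $G=\PP_n(\Sigma)$.

\begin{lem}\label{lem:RBF}
If $\Sigma\ne\Sigma_{0,3}$, then $G$ contains a quasi-isometrically embedded $n$-dimensional richly branching flat.
\end{lem}
\begin{proof}
Choose a lane system $C$, and let $s_i$ be as in Lemma~\ref{lem:si}. Since $n\ge2$, the functions $t_0,\dots,t_n$ are pairwise independent on $\Lambda(C)\otimes\RR$. Attach a half-space along each hyperplane $\{t_i=p\}$, $p\in\ZZ$. Send its point at integer height $m$ over $\lambda\in\Lambda(C)$ to $\lambda s_i^m$. This map is coarsely Lipschitz because $s_i$ commutes with $\ker t_i$.

For the lower bound we use annular projections \cite{MM}. Fix a marking $\mu$ of $S$, and let $d_a(f,h)$ be the distance between the projections of $f\mu$ and $h\mu$ to the annulus about $a$. These functions are equivariant and uniformly coarsely Lipschitz on $G$. For multitwists $t$ along a fixed multicurve, $d_a(1,t)$ equals the absolute value of the exponent of $T_a$ in $t$, up to an error independent of $a$ and $t$. We write $\approx$ for equality up to such an error.

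Let $w=\lambda s_i^m$ and $w'=\lambda's_j^{m'}$. No $c_l$ is in the support of $s_i$ or $s_j$, so
\[
d_{c_l}(w,w')\approx|t_l(\lambda)-t_l(\lambda')|\quad\text{for all }l.
\]
Let $e_i$ be a curve in the support of $s_i$ crossing $c_i$, and put $a=\lambda e_i$. If $w$ and $w'$ come from the same half-space, then $w^{-1}w'=\lambda^{-1}\lambda's_i^{m'-m}$ is a multitwist, and $d_a(w,w')\approx|m-m'|$.

Suppose that they come from different half-spaces. The curve $\lambda'^{-1}a=T_i^qe_i$, where $q=t_i(\lambda)-t_i(\lambda')$, is not in the support of $s_j$. Indeed, if $j\ne i$ this holds because it crosses $c_i$. If $j=i$, then $q\ne0$ and it crosses $e_i$. Hence
\[
d_a(w,\lambda)\approx m,\qquad d_a(\lambda,\lambda')\approx0,\qquad d_a(\lambda',w')\approx0,
\]
and so $d_a(w,w')\approx m$. By symmetry another annulus detects $m'$. These estimates give the required lower bound.
\end{proof}

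For closed $\Sigma$ the cohomological dimension of $G$ is $n+1$, so the second hypothesis needs an argument.

\begin{lem}\label{lem:rank}
There is no quasi-isometric embedding $\RR^{n+1}\to G$.
\end{lem}
\begin{proof}
By the Fadell--Neuwirth fibrations, $G$ has a finite classifying complex $K$, of dimension $n$ if $\Sigma$ is punctured and $n+1$ if $\Sigma$ is closed. Suppose that there is an embedding, with image $Q$. Approximate it by a cellular map $\RR^{n+1}\to\widetilde K$. On a bounded neighborhood of its image this map has a left inverse up to proper homotopy. So the fundamental class maps to a nonzero locally finite cellular $(n+1)$-cycle supported near $Q$. In particular $\Sigma$ is closed.

Let $M$ be the right $\ZZ G$-module of possibly infinite sums $\sum m_hh$ supported within bounded distance of $Q$. The cycle has top dimension, so $H_{n+1}(G;M)\ne0$. Let $N\simeq\PP_{n-1}(\Sigma\setminus\{z_1\})$ be the kernel of the map $G\to\pi=\pi_1(\Sigma)$ given by the first strand. It has a finite classifying complex of dimension $n-1$. The Lyndon--Hochschild--Serre spectral sequence and Poincar\'e duality for $\pi$ give
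\[
H_{n+1}(G;M)\simeq H_2(\pi;H_{n-1}(N;M))\simeq H_{n-1}(N;M)^\pi.
\]
A nonzero invariant class is a top dimensional cycle, that is, a tuple $w$ of elements of $M$. Let $Z\subset G$ be the union of their supports.

An element $h\in G$ acts on such tuples by right multiplication by $h^{-1}$, followed by a fixed matrix over $\ZZ N$. Since $w$ is invariant, $Z\subset Zh^{-1}F_h$ for a finite set $F_h\subset N$. So every point of $Z$ can be moved a bounded distance, staying in $Z$, so that its image in $\pi$ is multiplied by any prescribed generator. Since $\pi$ has exponential growth, so does $Z$. But $Z$ lies near $Q$, which has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
If $\Sigma=\Sigma_{0,3}$, then $\BB_n(\Sigma)$ has finite index in $\MM_n^*(\Sigma)$, which has a coarse median \cite{Bo2}. Otherwise Lemmas~\ref{lem:RBF} and~\ref{lem:rank} and Theorem~\ref{thm:MP} show that $\PP_n(\Sigma)$ has none, and hence neither does $\BB_n(\Sigma)$. Hierarchically hyperbolic spaces and finite dimensional CAT(0) cube complexes have coarse medians, which gives the last assertion.
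\end{proof}

\section{Proof of Theorem~\ref{thm:injective}}
Injectivity passes to finite index subgroups. So we suppose that $\Gamma=\PP_n(\Sigma)\times\ZZ^k$ is injective, with $\Sigma$ generic and $n\ge3$, and use the notation of Section~3.

Fix a curve $e$ bounding a disc whose marked points are $z_1$ and $z_2$, and put
\[
A=T_e,\qquad D=\langle A\rangle\times\ZZ^k.
\]
A {\em separating push} is a braid $\delta=T_aT_{a'}^{-1}$ such that $a$, $a'$ and $e$ bound a pair of pants, $a$ is a separating curve of $\Sigma$, and $a'$ separates $e$ from $z_3,\dots,z_n$. Given such a braid, we extend $c_0=a$ and $c_2=a'$ to a lane system $C$ and define $C'$ as in Section~2. By Lemma~\ref{lem:centralizer} and Proposition~\ref{prop:walls}~(1), the spaces
\[
V=(\Lambda(C)\times\ZZ^k)\otimes\RR,\qquad V'=(\Lambda(C')\times\ZZ^k)\otimes\RR
\]
are isometric to $\ell_\infty^{n+k}$. They share the hyperplane $L=\{t_1=0\}$ of $V$, which contains $\delta$, and $V'=L\oplus\RR A$.

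\begin{lem}\label{lem:coordinates}
There are coordinates $v_1,\dots,v_{n+k}$ on $V$ in which $t_0,t_1,\dots,t_n$ are positive multiples of
\[
v_1,\quad v_2-v_1,\quad\dots,\quad v_n-v_{n-1},\quad-v_n.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:centralizer} and Proposition~\ref{prop:walls}~(2) and (4), each $t_i$ is a positive multiple of a root $\alpha_i$, and $\alpha_i$ is orthogonal to $\alpha_j$ when $|i-j|\ge2$. The only linear relation among the $t_i$ is $\sum t_i=0$. So for $i<n$,
\[
0<\langle t_0+\dots+t_i,\,t_0+\dots+t_i\rangle=-\langle t_i,t_{i+1}\rangle.
\]
Thus consecutive roots either are both long and make the angle $2\pi/3$, or have different lengths and make the angle $3\pi/4$.

The Coxeter graph of the $\alpha_i$ is therefore an affine graph which is a path with labels $3$ and $4$. It is $\tilde C_n$ or $\tilde F_4$. The latter is impossible, since both ends of its edge labelled $4$ would be long. As $n\ge3$, it follows that $\alpha_1,\dots,\alpha_{n-1}$ are long and $\alpha_0,\alpha_n$ are short. Put $\alpha_0=v_1$. The angles now determine the remaining roots one at a time, up to renaming coordinates and changing their signs.
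\end{proof}

In these coordinates $\RR^k=\ZZ^k\otimes\RR$ is the subspace $\{v_1=\dots=v_n=0\}$. Also $v_1(\delta)=v_2(\delta)$ and $v_3(\delta)=\dots=v_n(\delta)=0$. Hence
\begin{equation}\label{eq:dist}
|v_1(\delta)|=\dist(\delta,\RR^k).
\end{equation}
Call a nonzero vector of $\ell_\infty^r$ {\em regular} if only one coordinate attains its norm in absolute value.

\begin{lem}\label{lem:push}
The space $D\otimes\RR$ is isometric to $\ell_\infty^{k+1}$, and every separating push $\delta$ has the following properties.
\begin{enumerate}
\item If $d\in D$ is regular, then $\tau(\delta d^m)+\tau(\delta^{-1}d^m)=2m\tau(d)$ for all large $m$.
\item There is a signed coordinate $u$ of $D\otimes\RR$ such that
\[
\tau(\delta d^m)\ge m\tau(d)+\dist(\delta,\RR^k)
\]
for all $m\ge0$ and all $d\in D$ with $u(d)=\tau(d)$.
\end{enumerate}
\end{lem}
\begin{proof}
In $V$ we have $L=\{v_1=v_2\}$. The free factor of the centralizer of $\Lambda(C\setminus\{c_1\})$ contains the non-commuting elements $x_1$ and $A$. By Proposition~\ref{prop:walls}~(3), $V'$ has coordinates $u_1,\dots,u_{n+k}$ with $u_i|_L=v_i|_L$ for all $i$.

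The exponents $t_2,\dots,t_n$ are also defined on $V'$, and their common kernel is $D\otimes\RR$. By Lemma~\ref{lem:centralizer} and Proposition~\ref{prop:walls}~(2) they are multiples of roots of $V'$. Their restrictions to $L$ are given by Lemma~\ref{lem:coordinates}. So, after possibly exchanging $u_1$ and $u_2$, they are multiples of
\[
u_3-u_1,\quad u_4-u_3,\quad\dots,\quad u_n-u_{n-1},\quad u_n.
\]
It follows that
\[
D\otimes\RR=\{u_1=u_3=\dots=u_n=0\}.
\]
This is a coordinate subspace of $V'$, with coordinates $u_2,u_{n+1},\dots,u_{n+k}$.

In particular, a regular $d\in D$ is regular in $V'$. So the norm of $V'$ is linear near $d$, which gives (1). For (2), take $u=\pm u_2$ with the sign that makes $u(\delta)\ge0$. Then $\tau(\delta d^m)\ge u(\delta)+m\,u(d)$, and $u(\delta)=|v_1(\delta)|$ is given by (\ref{eq:dist}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
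Since $\Sigma$ is generic, it has two separating curves $a$ and $b$ that cross. Choose separating pushes $\gamma=T_aT_{a'}^{-1}$ and $\delta_0$ along them. Then
\[
\delta_N=T_a^N\delta_0T_a^{-N}
\]
is a separating push along $T_a^Nb$.

The first strand gives a map $\Gamma\to\pi_1(\Sigma)$, and hence an action of $\Gamma$ on the tree dual to $b$ in which $\ZZ^k$ acts trivially. Translation lengths in this tree are at most $K\tau$ for some constant $K$. The translation length of $\delta_N$ is $i(T_a^Nb,b)=N\,i(a,b)^2$. Therefore
\begin{equation}\label{eq:lower}
\dist(\delta_N,\RR^k)\ge N/K.
\end{equation}

Let $\Pi\le\PP_n(\Sigma)$ be the group obtained by pushing the disc bounded by $e$ around $\Sigma\setminus\{z_3,\dots,z_n\}$. It is a central extension of the fundamental group of this surface by $\langle A\rangle$, and it contains all separating pushes. Let $\Pi_1$ and $\Pi_2$ be the subgroups in which the disc stays on its own side of $a$ and of $a'$, respectively. They generate $\Pi$ by van Kampen's theorem. The twist $T_a$ commutes with $\Pi_1$, and $T_{a'}$ commutes with $\Pi_2$. Writing $\delta_0=\prod_{j=1}^rp_jq_j$ with $p_j\in\Pi_1$ and $q_j\in\Pi_2$, we obtain
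\[
\delta_N=\prod_{j=1}^rp_j\,\gamma^Nq_j\,\gamma^{-N}.
\]

For each of the finitely many signed coordinates $u$ of $D\otimes\RR$, choose a regular $d\in D$ with $u(d)=\tau(d)$. Choose one $m$ such that Lemma~\ref{lem:push}~(1) holds for $\gamma$ and all these elements $d$. Since $D$ commutes with $\Pi$,
\[
\delta_Nd^{2rmN}=\prod_{j=1}^rp_j(\gamma d^m)^Nq_j(\gamma^{-1}d^m)^N.
\]
By the triangle inequality,
\begin{align*}
\tau(\delta_Nd^{2rmN})&\le\sum_{j=1}^r(|p_j|+|q_j|)+r\,|(\gamma d^m)^N|+r\,|(\gamma^{-1}d^m)^N|\\
&=2rmN\tau(d)+o(N).
\end{align*}
Lemma~\ref{lem:push}~(2), applied to $\delta_N$, now gives $\dist(\delta_N,\RR^k)=o(N)$. This contradicts (\ref{eq:lower}).
\end{proof}

\section{Exceptional cases}
When $\chi(\Sigma)\ge0$, the kernel in the Birman sequence is the quotient $\BB_n(\Sigma)_{/Z}$ of the braid group by its center.

\subsection{The sphere with at most two punctures}
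Here $\MM^*(\Sigma)$ is finite. So $\BB_n(\Sigma)_{/Z}$ is finite or is commensurable with the mapping class group of a punctured sphere. It is therefore virtually an HHG.

\subsection{The torus}
By \cite[\S2]{An}, $\BB_n(\Sigma_{1,0})_{/Z}$ contains $\PP_{n-1}(\Sigma_{1,1})$ with finite index. For $n=2$ this subgroup is free. For $n\ge3$ it has no coarse median by Theorem~\ref{thm:median}.

\medskip
Together with Theorem~\ref{thm:median}, these two cases give a classification over all orientable surfaces of finite type.

\begin{cor}
For any $\Sigma$ and $n\ge2$, the following are equivalent.
\begin{enumerate}
\item $\BB_n(\Sigma)_{/Z}$ is virtually an HHG;
\item $\BB_n(\Sigma)_{/Z}$ has a coarse median;
\item $\Sigma$ is a sphere with at most three punctures, or $\Sigma$ is the torus and $n=2$.
\end{enumerate}
\end{cor}

\end{document}
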